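\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Rudin--Keisler chains of P-points under $\bb=\cc$:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A. Starosolski (2021) showed that, if $\bb=\cc$, then no P-point is
RK-maximal, RK-increasing $\omega$-sequences of P-points have P-point upper
bounds, and the P-points above any given one contain copies of all ordinals
below $\cc^{+}$, of the real line and of the long line. We give a short proof
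of these results. All the embeddings come from one P-point on a set of finite
sequences, by truncating the sequences. A single counting estimate shows that
the resulting RK-inequalities are strict.
\end{abstract}

\section{Introduction}

M. E. Rudin \cite{Rudin} showed that CH rules out RK-maximal P-points.
A. Blass \cite{Blass} obtained this from $\mathfrak{p}=\cc$, together with
upper bounds for increasing $\omega$-sequences of P-points and an embedding
of the real line. A. Starosolski \cite{Star} weakened the hypothesis and
added further embeddings. He proved that $\bb=\cc$ implies the following,
for every P-point $p$:
\begin{enumerate}
\item[(i)] some P-point is strictly RK-greater than $p$;
\item[(ii)] every RK-increasing $\omega$-sequence of P-points has a strict
upper bound which is a P-point;
\item[(iii)] every ordinal $\gamma<\cc^{+}$ embeds into the P-points above $p$;
\item[(iv)] the real line embeds into the P-points above $p$;
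\item[(v)] the long line embeds into the P-points above $p$.
\end{enumerate}

More is known under stronger hypotheses. D. Raghavan and S. Shelah \cite{RS}
embedded $\mathcal{P}(\omega)/\mathrm{fin}$ into the P-points under
$\mathfrak{p}=\cc$, and B. Kuzeljevic and D. Raghavan \cite{KR} embedded
$\cc^{+}$ under MA. D. Raghavan and J. L. Verner \cite{RV} showed under CH
that increasing sequences of rapid P-points of length less than $\cc^{+}$ are
bounded by rapid P-points. See \cite{Survey} for a survey.

Our aim is a simple proof of (i)--(v). In \cite{Star}, the ordinals are
embedded by a transfinite recursion that builds a new P-point at each step.
The real line needs another construction, placing it above $p$ takes an
analysis of five cases and K\"onig's lemma, and the long line is obtained by
iterating the last result. We replace all of this, and the proof of (i), by
Theorem \ref{main}. Its idea is the following. Among the $(n+1)^{n}$ sequences
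of length $n$ with terms in $\{0,\dots,n\}$, a set on which one coordinate is
determined by the others has at most $(n+1)^{n-1}$ elements. Hence one ideal,
defined by cardinalities alone, contains every set that could make two
different truncations of an ultrafilter equivalent. It is then enough to find
one P-point disjoint from this ideal.

Several ingredients are borrowed. The truncation maps are modelled on those in
Blass's embedding of the real line. Indexing P-points by levels of finitely
branching trees, along a $<^{*}$-chain of functions, is the idea of
\cite[Theorem 3.10]{Star}.\footnote{Numbers of statements in \cite{Star}
refer to the arXiv version. That paper also treats incomparable P-points and
variants of cardinal invariants; we do not discuss these topics.} Norms on
finite products are used to separate P-points in \cite{RS}. Theorem
\ref{main} may be seen as a P-point analogue of D. Booth's embedding of
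ultrapowers of $\omega$ into the ultrafilters \cite{Booth}. Other debts are
noted where they occur. The only result on ultrafilters that we use without
proof is the classical Fact \ref{classical}. In Section 4 we check that the
argument also gives the refinements of (i)--(v) stated in \cite{Star} under
$\qq=\cc$.

\section{Tools}

Throughout, $X$ is a countably infinite set, and a \emph{filter} on $X$ is
proper and contains all cofinite sets. We write $A\subset^{*}B$ if
$A\setminus B$ is finite, and call $B$ a \emph{pseudointersection} of
$(A_k)_{k<\omega}$ if $B\subset^{*}A_k$ for all $k$. For $f,g\in\baire$, the
relation $f<^{*}g$ means that $f(n)<g(n)$ for all but finitely many $n$. The
cardinal $\bb$ is the least size of a subset of $\baire$ with no $<^{*}$-upper
bound; recall that $\omega_1\leq\bb\leq\cc$.

A set is \emph{$\F$-positive} if it meets every member of the filter $\F$. We
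call $\F$ a \emph{P$^{+}$-filter} if every decreasing $\omega$-sequence of
$\F$-positive sets has an $\F$-positive pseudointersection. A \emph{P-point}
is an ultrafilter which is a P$^{+}$-filter. P-points given in a hypothesis
are taken to live on $\omega$, and ``for $p$-almost all $n$'' means ``for all
$n$ in some member of $p$''.

The image of an ultrafilter $u$ under a map $h$ is
$h(u)=\{B:h^{-1}(B)\in u\}$. We write $v\leq_{RK}u$ if $v$ is an image of $u$,
and $v<_{RK}u$ if, in addition, $u\not\leq_{RK}v$. A nonprincipal image $h(u)$
of a P-point $u$ is a P-point: if $U\in u$ is a pseudointersection of the sets
$h^{-1}(B_k)$, then $h(U)\in h(u)$ is a pseudointersection of the sets $B_k$.
For the next fact see \cite[Corollary 1]{Blass}.

\begin{fact}\label{classical}
If $u$ is an ultrafilter and $u\leq_{RK}h(u)$, then $h$ is one-to-one on some
member of $u$.
\end{fact}

\textbf{Extending P$^{+}$-filters.} The next two statements are the
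counterparts, for P$^{+}$-filters, of Theorem 2.6 and Corollary 2.7 of
\cite{Star}.

\begin{lemm}\label{closure}
(1) If $\F$ is a P$^{+}$-filter and $B$ is $\F$-positive, then $\F\cup\{B\}$
generates a P$^{+}$-filter.

(2) The union of a nonempty chain of fewer than $\bb$ P$^{+}$-filters is a
P$^{+}$-filter.
\end{lemm}

\begin{proof}
In each case let $(A_k)_{k<\omega}$ be a decreasing sequence of sets that are
positive for the new filter.

(1) The sets $A_k\cap B$ are $\F$-positive, so they have an $\F$-positive
pseudointersection $C$. As $C\subset^{*}B$, the set $C$ is positive for the
new filter.

(2) Assume that $X=\omega$. For each filter $\F_\alpha$ of the chain, choose
an $\F_\alpha$-positive pseudointersection $B_\alpha$ of $(A_k)$, and
$g_\alpha\in\baire$ with $B_\alpha\subset A_k\cup[0,g_\alpha(k))$ for all $k$.
Take $g$ with $g_\alpha<^{*}g$ for all $\alpha$. Then
\[
B=\bigcap_{k<\omega}\bigl(A_k\cup[0,g(k))\bigr)
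\]
is a pseudointersection of $(A_k)$. Each $B_\alpha$ is almost included in
every term of this intersection, and included in all but finitely many of
them. So $B_\alpha\subset^{*}B$, and $B$ is $\F_\alpha$-positive for every
$\alpha$.
\end{proof}

\begin{thm}\label{extension}
($\bb=\cc$) Every P$^{+}$-filter $\F$ is included in a P-point.
\end{thm}

\begin{proof}
List all decreasing $\omega$-sequences of subsets of $X$ as
$(s_\alpha)_{\alpha<\cc}$. We define an increasing sequence of
P$^{+}$-filters $(\F_\alpha)_{\alpha<\cc}$, starting with $\F_0=\F$ and taking
unions at limits. If all terms of $s_\alpha$ are $\F_\alpha$-positive, let
$\F_{\alpha+1}$ be generated by $\F_\alpha$ and an $\F_\alpha$-positive
pseudointersection of $s_\alpha$. Otherwise let $\F_{\alpha+1}=\F_\alpha$. By
Lemma \ref{closure}, every step yields a P$^{+}$-filter.

Let $u$ be an ultrafilter including all $\F_\alpha$. If the terms of
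$s_\alpha$ belong to $u$, then they are $\F_\alpha$-positive, so $s_\alpha$
has a pseudointersection in $\F_{\alpha+1}\subset u$.
\end{proof}

\textbf{Small sets.} All the filters that we shall extend come from the next
lemma. Its proof is the usual diagonalization for $F_\sigma$ ideals (cf.\
\cite{JK}), carried out along a member of $p$. The filter in the proof of
\cite[Theorem 3.1]{Star} is of this form, with $w_n=1$.

\begin{lemm}\label{small}
Let $p$ be a P-point, let $(X_n)_{n<\omega}$ be pairwise disjoint subsets of
$X$, and let $(w_n)_{n<\omega}$ be positive reals. For $A\subset X$ put
\[
\mu_n(A)=w_n\cdot|A\cap X_n|\in[0,\infty],
\]
and call $A$ \emph{small} if there is $k<\omega$ such that $\mu_n(A)\leq k$
for $p$-almost all $n$. If $X$ is not small, then the complements of small
sets form a P$^{+}$-filter. This filter contains $\bigcup_{n\in P}X_n$ for
each $P\in p$.
\end{lemm}

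\begin{proof}
Subsets and finite unions of small sets are small. So is every set that misses
$X_n$ for $p$-almost all $n$, in particular every finite set. Thus we obtain a
filter containing the required unions, and its positive sets are the sets that
are not small.

Let $(A_k)_{k<\omega}$ be a decreasing sequence of positive sets. Then
$P_k=\{n:\mu_n(A_k)>k\}\in p$ for each $k$. Choose a pseudointersection
$P\in p$ of $(P_k)$ with $P\subset P_0$. For $n\in P$, let $k(n)$ be the
largest $k\leq n$ with $n\in P_k$; then $k(n)\to\infty$ along $P$. Pick a
finite set $B_n\subset A_{k(n)}\cap X_n$ with $\mu_n(B_n)>k(n)$. The set
$B=\bigcup_{n\in P}B_n$ is not small. For each $k$, the difference
$B\setminus A_k$ is covered by the finitely many $B_n$ with $k(n)<k$, so
$B\subset^{*}A_k$.
\end{proof}

\section{Applications: RK-chains of P-points}

We begin with the construction from which (i), (iii), (iv) and (v) will be
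read off.

\begin{thm}\label{main}
($\bb=\cc$) For each P-point $p$ there are P-points $u$ and $u_f$
($f\in\baire$) such that $p\leq_{RK}u_f\leq_{RK}u$ for all $f$, and
\[
u_f<_{RK}u_g\quad\text{whenever}\quad f(n)<g(n)\leq n
\text{ for $p$-almost all }n.
\]
\end{thm}

\begin{proof}
Let $X_n$ be the set of sequences $x=(x(0),\dots,x(n-1))$ with terms in
$\{0,\dots,n\}$, let $X=\bigcup_{n<\omega}X_n$, and put
\[
\mu_n(A)=\frac{|A\cap X_n|}{(n+1)^{n-1}}.
\]
Since $\mu_n(X)=n+1$, the set $X$ is not small. By Lemma \ref{small} and
Theorem \ref{extension}, there is a P-point $u$ on $X$ with no small member.
It contains $\bigcup_{n\in P}X_n$ for each $P\in p$, so the length function
maps $u$ to $p$.

For $f\in\baire$ define $r_f:X\to X$ as follows: if $x\in X_n$, then $r_f(x)$
is $x$ with all terms $x(i)$, $i\geq f(n)$, replaced by $0$. Put
$u_f=r_f(u)$. As $r_f$ preserves length, $p\leq_{RK}u_f\leq_{RK}u$. In
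particular, $u_f$ is nonprincipal, and hence a P-point.

Suppose that $P=\{n:f(n)<g(n)\leq n\}\in p$. On the set
$\bigcup_{n\in P}X_n\in u$ we have $r_f\circ r_g=r_f$. Therefore
$u_f=r_f(u_g)\leq_{RK}u_g$.

Assume that also $u_g\leq_{RK}u_f$. By Fact \ref{classical}, $r_f$ is
one-to-one on some $B\in u_g$. Let $A=r_g^{-1}(B)\in u$ and fix $n\in P$. If
$x,y\in A\cap X_n$ agree at all coordinates other than $f(n)$, then
\[
r_f(r_g(x))=r_f(x)=r_f(y)=r_f(r_g(y)),
\]
so $r_g(x)=r_g(y)$. Since $f(n)<g(n)$, the sequences $x$ and $y$ agree at
$f(n)$ too. Thus deleting the coordinate $f(n)$ is one-to-one on $A\cap X_n$,
which gives $|A\cap X_n|\leq(n+1)^{n-1}$. So $\mu_n(A)\leq1$ for all $n\in P$,
and $A$ is a small member of $u$, a contradiction.
\end{proof}

The constant functions $f=0$ and $g=1$ give statement (i).

\begin{cor}\label{successor}
($\bb=\cc$) Every P-point lies strictly RK-below another P-point.
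\end{cor}

Statement (ii) was first proved by A. Blass \cite[Theorem 7]{Blass}, under
$\mathfrak{p}=\cc$. As in \cite[Theorem 3.5]{Star}, we pull the given P-points
back to a countable approximation of their inverse limit.

\begin{thm}\label{bound}
($\bb=\cc$) For any P-points $p_0\leq_{RK}p_1\leq_{RK}\cdots$, some P-point is
strictly RK-greater than all of them.
\end{thm}

\begin{proof}
Choose $h_m\in\baire$ with $h_m(p_{m+1})=p_m$. Let $X$ be the set of
eventually zero elements of $\baire$. For $m<\omega$ and $P\subset\omega$ put
\[
[m,P]=\{x\in X: x(m)\in P\text{ and }x(i)=h_i(x(i+1))\text{ for all }i<m\}.
\]
Fix $m$, and apply Lemma \ref{small} to $p_m$, the nonempty sets
$X_n=[m,\{n\}]$, and $w_n=n+1$. Here a set is small exactly when it misses
$X_n$ for $p_m$-almost all $n$. So the sets $[m,P]$, $P\in p_m$, form a base
of a P$^{+}$-filter $\F_m$.

Since $[m+1,h_m^{-1}(P)]\subset[m,P]$, we have $\F_m\subset\F_{m+1}$. By Lemma
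\ref{closure}(2) and Theorem \ref{extension}, some P-point $u$ includes all
$\F_m$. The map $x\mapsto x(m)$ sends $u$ to $p_m$. Now apply Corollary
\ref{successor} to $u$.
\end{proof}

For (iii)--(v) it only remains to find suitable chains of functions. Call a
linear order $L$ \emph{representable} if there are $f_a\in\baire$ ($a\in L$)
such that $f_a<^{*}\id$ for all $a$, and $f_a<^{*}f_b$ whenever $a<b$.
Suborders of representable orders are representable. The \emph{sum}
$\sum_{i\in I}L_i$ of linear orders $L_i$ along a linear order $I$ is the set
$\{(i,a):i\in I,\ a\in L_i\}$ with the lexicographic order. The \emph{long
line} is $\sum_{i\in\omega_1}(0,1]$.

The next lemma is a theorem of ZFC. Its part about ordinals, including the
device of subtracting slowly growing functions from the identity, corresponds
to \cite[Facts 3.6--3.9]{Star}.

\begin{lemm}\label{orders}
All ordinals below $\bb^{+}$, the real line and the long line are
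representable.
\end{lemm}

\begin{proof}
\emph{Sums.} Let $(f_i)_{i\in I}$ represent $I$, and let $(f_{i,a})_{a\in L_i}$
represent $L_i$ for each $i\in I$. Put
\[
F_{i,a}(n)=m\cdot f_i(m)+f_{i,a}(m),\qquad\text{where }
m=\lfloor\sqrt{n}\rfloor .
\]
For large $n$, this is the number with the two digits $f_i(m)$, $f_{i,a}(m)$
in base $m$. Such numbers are less than $m^{2}\leq n$, and they are ordered
lexicographically by their digits. So the functions $F_{i,a}$ represent
$\sum_{i\in I}L_i$.

\emph{The ordinal $\bb$.} It suffices to find a $<^{*}$-decreasing sequence
$(h_\alpha)_{\alpha<\bb}$ of functions $h_\alpha\leq\id$ tending to infinity,
for then the functions $\id-h_\alpha$ represent $\bb$. Given $h_\beta$ for all
$\beta<\alpha$, choose $g_\beta\in\baire$ such that $h_\beta(n)>k$ whenever
$n\geq g_\beta(k)$. Take a strictly increasing $g$ with $g(0)=0$ and
$g_\beta<^{*}g$ for all $\beta<\alpha$. Put $h_\alpha(n)=k$ for
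$g(k)\leq n<g(k+1)$. Then $h_\alpha\leq\id$, $h_\alpha$ tends to infinity, and
$h_\alpha<^{*}h_\beta$ for all $\beta<\alpha$.

\emph{Ordinals below $\bb^{+}$.} An ordinal $\gamma$ with
$\bb<\gamma<\bb^{+}$ is a sum of smaller ordinals, along $2$ if $\gamma$ is a
successor, and along $\mathrm{cf}(\gamma)\leq\bb$ otherwise. So $\gamma$ is
representable, by induction.

\emph{The lines.} The functions $n\mapsto\lfloor an\rfloor$, $0<a<1$,
represent $(0,1)$, which is isomorphic to $\mathbb{R}$. The long line is a sum
of suborders of $\mathbb{R}$ along $\omega_1\leq\bb$.
\end{proof}

\begin{thm}\label{embeddings}
($\bb=\cc$) Let $p$ be a P-point, and let $L$ be an ordinal below $\cc^{+}$,
the real line, or the long line. Then $L$ order-embeds into the P-points
strictly RK-above $p$.
\end{thm}

\begin{proof}
By Lemma \ref{orders}, some family $(f_a)_{a\in L}$ represents $L$. By Theorem
\ref{main}, the map $a\mapsto u_{f_a+1}$ is strictly increasing, and its
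values are strictly above $u_0\geq_{RK}p$.
\end{proof}

If $L$ is a nonzero ordinal, we may replace the first term of the chain by
$p$, and so obtain a chain that starts at $p$, as in
\cite[Theorem 3.10]{Star}. This completes the proof of (i)--(v).

\section{Cardinal $\qq$}

Starosolski \cite[Section 4]{Star} introduced a cardinal $\qq$ with
$\bb\leq\qq\leq\mathfrak{d}$. He observed that $\qq=\cc$ suffices for
(i)--(v), provided that $\cc^{+}$ is replaced by $\bb^{+}$ in (iii). To
recover this refinement we only need to prove Theorem \ref{extension} under
$\qq=\cc$, since elsewhere we used $\bb=\cc$ only to write $\cc^{+}$ for
$\bb^{+}$.

The \emph{contour} of a sequence $(W_n)_{n<\omega}$ of pairwise disjoint
infinite subsets of $X$ is the filter of all $K$ such that $W_n\subset^{*}K$
for all but finitely many $n$. Suppose that no filter generated by a family
$\mathcal{A}$ and countably many further sets includes a contour. The cardinal
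$\qq$ is the least number of sets which, together with some such
$\mathcal{A}$, generate a filter including a contour. The recursion below is
that of \cite[Corollary 2.7]{Star}.

\begin{propo}
($\qq=\cc$) Every P$^{+}$-filter $\F$ is included in a P-point.
\end{propo}

\begin{proof}
The contour of $(W_n)$ contains the sets $\bigcup_{n\geq k}W_n$, $k<\omega$,
and the complement of each of their pseudointersections. So no P$^{+}$-filter
includes a contour. By Lemma \ref{closure}, every filter generated by $\F$ and
countably many sets is a P$^{+}$-filter. Hence no filter generated by $\F$ and
fewer than $\qq=\cc$ sets includes a contour. We may therefore run through all
contours in $\cc$ steps, at each step choosing a member of the contour that is
not in the current filter, and adding its complement. Any ultrafilter $u$
extending the resulting filter includes $\F$ and includes no contour.

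Suppose that a decreasing sequence $(A_k)_{k<\omega}$ in $u$ has no
pseudointersection in $u$. No $A_k$ is a pseudointersection, so, passing to a
subsequence, we may assume that all $W_k=A_k\setminus A_{k+1}$ are infinite.
Let $K$ belong to their contour, say $W_n\subset^{*}K$ for all $n\geq k$. Then
$A_k\setminus K$ is a pseudointersection of the sequence, so it is not in $u$,
and hence $K\in u$. Thus $u$ includes a contour, a contradiction.
\end{proof}

\end{document}
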